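\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,fullpage,mathpazo}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{The Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbf P}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sym}{\operatorname{Sym}}
\begin{document}

\title{On the reconstruction problem for concomitants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{15.5cm}{\small
{\sc Abstract:} A concomitant of degree $m$ is an equivariant construction on forms in $n$ variables, given by polynomials of degree $m$ in their coefficients. We prove that a general form can be rationally reconstructed, up to a scalar, from \emph{any one} nonzero concomitant of degree $m$, provided that $n \ge 2m+1$ or $n \ge m + 5k(k+1)$, where $k=\lceil m^{1/3}\rceil$. These bounds do not depend on the order of the form. The second is asymptotically optimal, since the statement fails for $n=m$. For irreducible concomitants of degree two, we solve the reconstruction problem in every number of variables.}

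\tableofcontents

\section{Introduction}

The subject of this paper is the extent to which the constructions of classical invariant theory can be undone. We will show that all of them can, once the number of variables is a little larger than the degree of the construction.

\subsection{}
Abdesselam and Chipalkatti~\cite{AC} proved that six general points on a conic are rational functions of four suitable Pascal lines. The lines are covariants of the points, built out of transvectants. They call a set of Pascal lines \emph{adequate} if it allows such a reconstruction, and point out the lack of a method for recognizing adequate sets.

The same difficulty arises for the concomitants of a single form, where the answer can be delicate. For instance, the lines which cut a plane quartic in four equianharmonic points envelop a curve of class four. Pacini and Testa~\cite{PT} showed that a general such envelope comes from fifteen quartics. On the other hand, a general plane quartic is determined by its Hessian~\cite{DS}.

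\subsection{}
Results of this kind are usually proved for one concomitant at a time, starting from its formula. But there is no general list of concomitants, even in a fixed degree; merely to count them is the plethysm problem. The following theorem requires no knowledge of the formula.

\begin{Theorem*}[Preliminary Form] \rm
A general form of any order in more than $2m$ variables is determined, up to a scalar, by each of its nonzero concomitants of degree $m$. As $m$ grows, $(1+o(1))\,m$ variables are enough, whereas $m$ variables are not.
\end{Theorem*}

For example, let $I$ be a nonzero invariant of degree $m$ of binary forms of order $d$. By Clebsch's transfer principle, a general hypersurface of order $d$ in $\P^{n-1}$ defines a divisor in the Grassmannian of lines, consisting of those lines on which $I$ vanishes. If $n>2m$, then this divisor determines the hypersurface. The same holds for invariants of plane sections, and so on.

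\subsection{}
We work over the complex numbers, and assume $d,m,n \ge 2$. Let $U$ be the space of linear forms in $x_1,\dots,x_n$, and $S_d=\Sym^d U$ the space of forms of order $d$. A \emph{concomitant of degree $m$} is a $GL(U)$-equivariant polynomial map
\[ \Phi: S_d \longrightarrow W, \]
homogeneous of degree $m$, to a finite-dimensional rational representation $W$. Borrowing the word from~\cite{AC}, we call $\Phi$ \emph{adequate} if the induced map $\P S_d \dashrightarrow \P W$ is birational onto its image.

\begin{Theorem*}[Refined Form] \rm
Let $\Phi$ be a nonzero concomitant of degree $m$, and let $k=\lceil m^{1/3}\rceil$. If
\[ n \ge \min\{\,2m+1, \;\; m+5k(k+1)\,\}, \]
then $\Phi$ is adequate. More precisely, for a general $F\in S_d$, the only solutions of $\Phi(F')=\Phi(F)$ are $F'=\omega F$ with $\omega^m=1$.
\end{Theorem*}

It follows that every homogeneous polynomial of degree $m$ in the coefficients of $F$ is a rational function of the coefficients of $\Phi(F)$. Thus any one irreducible component of $F^{\otimes m}$ in $\Sym^m S_d$ generically determines all the others.

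If $n=m$ and $d$ is even, there is a nonzero invariant of degree $m$, namely the one with symbolic expression $(a_1a_2\cdots a_m)^d$. An invariant is not adequate, so the leading term of the second bound cannot be lowered. We can be more precise in two situations.

\begin{Theorem}\label{thm.quadric} \rm
Let $d$ be even, and let $\Phi$ be a concomitant of any degree which does not vanish at $(x_1^2+\dots+x_s^2)^{d/2}$. If $n\ge s+2$, then $\Phi$ is adequate.
\end{Theorem}

The irreducible concomitants of degree two are $F^2$, which is plainly adequate, and the transvectants $\tau_r(F)=(F,F)_r$ for even $r$ with $2\le r\le d$ (see section~\ref{sec.trans}).

\begin{Theorem}\label{thm.quadratic} \rm
The concomitant $\tau_r$ fails to be adequate in exactly the following cases:
\[ n=2 \ \text{ and } \ d\le 2r; \qquad\qquad n=3 \ \text{ and } \ d=r\ge 4. \]
\end{Theorem}

In particular, the optimal bound for $m=2$ is $n\ge4$.

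\subsection{An overview of the proof}
The {\bf first stage} is to find one form at which the differential of $\Phi$ is injective. We use a sum of monomials, chosen so that the same form works for all concomitants of degree $m$. A consideration of weights reduces the problem to showing that certain polarizations of $\Phi$ are nonzero. The exponents are arranged so that each polarization is a composite of steps which are injective by the representation theory of $SL_2$.

The {\bf second stage} passes from this local statement to a global one, at the cost of one more variable. If $\Phi(F)=\Phi(F')$, then the differentials at $F$ and $F'$ differ by a linear automorphism of $S_d$. By restricting to hyperplanes, we show that a general product of linear forms is an eigenvector of this automorphism. It is therefore a scalar, and $F'$ is proportional to $F$.

\subsection{Earlier reconstruction theorems}
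The closest work known to us concerns the Hessian. Ciliberto and Ottaviani~\cite{CO} proved that it is adequate for binary forms of order at least five; this is the case $n=r=2$ of Theorem~\ref{thm.quadratic}. For ternary forms, see~\cite{Beorchia,COCD,DS}. Since the Hessian has $m=n$, it lies outside the range of the main theorem. Our use of powers of a quadric as test points in section~\ref{sec.optimal} follows~\cite{CO,COCD}. The maps $\tau_d$ for $n=3$ are studied in~\cite{Dolgachev,PT}.

Abdesselam and Chipalkatti~\cite{AC2} showed that the product and the Jacobian of two binary forms determine all of their other transvectants. The main theorem is a redundancy statement of the same kind. However, unlike~\cite{AC2,AC}, it does not supply a closed formula for the inverse map.

\section{Polarizations and transvectants}

\subsection{}
We may assume that $W$ is spanned by the values of $\Phi$. Write $\Phi(F_1,\dots,F_m)$ for the symmetric multilinear map such that $\Phi(F,\dots,F)=\Phi(F)$. It presents $W$ as a quotient of $S_d^{\otimes m}$. The kernel is stable under $GL(U)$, and hence by continuity under every linear map $\pi:U\to U$. Thus $\pi$ acts on $W$, and
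\begin{equation}\label{eq.subst}
\Phi(\pi F_1,\dots,\pi F_m)=\pi\,\Phi(F_1,\dots,F_m).
\end{equation}
In particular, a relation $\Phi(F_1,\dots,F_m)=0$ persists when the variables are replaced by arbitrary linear forms.

If the $F_i$ are monomials, then $\Phi(F_1,\dots,F_m)$ lies in a weight space of the diagonal torus. We identify its weight with the monomial $F_1\cdots F_m$.

The differential of $\Phi$ at $F$ is $G\mapsto m\,\Phi(F,\dots,F,G)$; let $T_F$ be its image. We call $F$ \emph{regular} if the differential is injective, and $\Phi$ \emph{immersive} if it has a regular point. We say that $\Phi$ is \emph{immersive in $s$ variables} if its restriction to forms in $x_1,\dots,x_s$ is immersive. The next observation is familiar from the theory of secant varieties (cf.~\cite{CC}).

\begin{Lemma}\label{lem.tangent} \rm
Let $\Phi$ be immersive and $F$ general. If $\Phi(F')=\Phi(F)$, then $T_{F'}\subseteq T_F$, and in fact $F'$ is regular and $T_{F'}=T_F$.
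\end{Lemma}
\proof The closure $Y$ of the image of $\Phi$ has dimension $\dim S_d$. Both its singular locus and the image of the non-regular forms have smaller dimension, so $\Phi(F)$ lies outside them. Hence $F$ and $F'$ are regular, and $T_F$, $T_{F'}$ both equal the tangent space to $Y$ at $\Phi(F)$. \qed

\subsection{}
For vector variables $v$ and $w$, let $D_{vw}=\sum_i v_i\,\partial/\partial w_i$ be the polarization operator. The following fact is classical.

\begin{Lemma}\label{lem.polar} \rm
Let $P$ be a nonzero polynomial, homogeneous of degree $e$ in $w$ and of degree $f$ in $v$. (It may be vector-valued, and may involve other variables.) If $e-j\ge f$, then $D_{vw}^{\,j}P\neq0$.
\end{Lemma}
\proof The operators $D_{vw}$ and $D_{wv}$ generate a locally finite action of $\mathfrak{sl}_2$, in which $P$ has weight $f-e$. The $j$-th power of the raising operator is injective on each weight space of weight $\le -j$. \qed

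\medskip

In words, a transfer of degree from $w$ to $v$ is injective if the degree \emph{left in $w$} is at least the degree \emph{previously in $v$}.

\subsection{Transvectants}\label{sec.trans}
Let $A,B$ be binary forms of orders $a,b$ in $x,y$. For $0\le r\le\min(a,b)$, their $r$-th transvectant is, up to the customary numerical factor,
\[ (A,B)_r=\sum_{l=0}^r(-1)^l\binom rl\,
\frac{\partial^rA}{\partial x^{r-l}\,\partial y^l}\,
\frac{\partial^rB}{\partial x^{l}\,\partial y^{r-l}}. \]
In any number of variables, Pieri's rule gives a decomposition
\[ S_a\otimes S_b=\bigoplus_{r=0}^{\min(a,b)} \mathbb S_{(a+b-r,\,r)}U \]
into pairwise non-isomorphic irreducibles. If $a=b$, the summands with $r$ even make up $\Sym^2S_a$ (see~\cite[Lecture 6]{FH}). On binary forms, the $r$-th projection is the $r$-th transvectant. We therefore denote it by $(A,B)_r$ for all $n$. It commutes with linear substitutions, and in particular with restriction to a line in $\P^{n-1}$.

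When the order is understood, we write binary forms as polynomials in $t=y/x$. Then $(t^i,t^j)_r=\varphi(i,j)\,t^{i+j-r}$, where
\begin{equation}\label{eq.phi}
\varphi(i,j)=\sum_{l=0}^r(-1)^l\binom rl\,[a-i]_{r-l}\,[i]_l\,[b-j]_l\,[j]_{r-l},
\end{equation}
and $[z]_l=z(z-1)\cdots(z-l+1)$. We have $\varphi(a-i,b-j)=(-1)^r\varphi(i,j)$, and $\varphi$ is supported on the lattice hexagon
\[ \HH=\{(i,j): \ 0\le i\le a, \quad 0\le j\le b,\quad r\le i+j\le a+b-r\}. \]
A point of $\HH$ is on the \emph{boundary} if one of these six inequalities is an equality. Two points are \emph{neighbours} if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. The function $\varphi$ may have zeros inside $\HH$, but we will not need to locate them.

\begin{Lemma}\label{lem.hexagon} \rm
The function $\varphi$ does not vanish at any boundary point of $\HH$, nor at both of two neighbouring points of $\HH$.
\end{Lemma}
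\proof At a point of $\HH$ with $i=0$, $j=0$ or $i+j=r$, the sum~(\ref{eq.phi}) has exactly one nonzero term, given respectively by $l=0$, $l=r$ or $l=i$. The other three sides follow by symmetry.

Equivariance under $x\,\partial/\partial y$ and $y\,\partial/\partial x$ gives the usual recurrences for Clebsch--Gordan coefficients:
\begin{align}
(i+j-r)\,\varphi(i,j)&=i\,\varphi(i-1,j)+j\,\varphi(i,j-1),\label{eq.rec}\\
(a+b-r-i-j)\,\varphi(i,j)&=(a-i)\,\varphi(i+1,j)+(b-j)\,\varphi(i,j+1).\notag
\end{align}
Thus the values at any three mutually neighbouring points of $\HH$ satisfy a linear relation with three nonzero coefficients. Suppose that a zero $(i,j)\in\HH$ has a neighbouring zero in $\HH$. It is not on the boundary, so its six neighbours lie in $\HH$. Going around $(i,j)$, we find that all six are zeros. The argument can now be repeated at $(i+1,j)$, and so on until we reach the boundary. This is a contradiction. \qed

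\medskip

From now on, write $\alpha=\lfloor d/2\rfloor$ and $\beta=\lceil d/2\rceil$.

\begin{Lemma}\label{lem.centre} \rm
If $a=b=d$ and $r$ is even, then $\varphi(\alpha,\beta)$ and $\varphi(\beta,\beta)$ are nonzero.
\end{Lemma}
\proof Here $\varphi(i,j)=\varphi(j,i)$, and both points lie in $\HH$. If $r=d$, they are on the boundary. If $r<d$, then $(\beta-1,\beta)$ and $(\beta,\beta-1)$ are neighbours in $\HH$ with the same value, which must be nonzero. Now~(\ref{eq.rec}) gives $\varphi(\beta,\beta)\ne0$. Since $\alpha$ is $\beta-1$ or $\beta$, we are done. \qed

\section{The proof of the main theorem}

\subsection{The first stage}
Let $\MM$ be a set of monomials of order $d$ in $x_1,\dots,x_s$, with linearly independent exponent vectors. For $\nu\in\mathbf N^{\MM}$ with sum $m$, let $\Phi[\nu]$ be the value of $\Phi$ on the list in which each $M\in\MM$ occurs $\nu_M$ times.

\begin{Lemma}\label{lem.criterion} \rm
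Assume the following.
\begin{enumerate}
\item For each monomial $G\notin\MM$ of order $d$ in $x_1,\dots,x_s$, there exist $M_1,\dots,M_{m-1}\in\MM$ such that $\Phi(M_1,\dots,M_{m-1},G)\ne0$, and such that $M_1\cdots M_{m-1}G$ has no other factorization into $m-1$ elements of $\MM$ (in any order) and a monomial.
\item The vectors $\nu$ with $\Phi[\nu]\ne0$ span $\mathbf Q^{\MM}$.
\end{enumerate}
Then $\Phi$ is immersive in $s$ variables.
\end{Lemma}
\proof Let $F=\sum_{M\in\MM}M$, and suppose that $\Phi(F,\dots,F,E)=0$, where $E=\sum c_G\,G$ is a combination of monomials in $x_1,\dots,x_s$. Given $G\notin\MM$, choose the $M_i$ as in (1). The component of $\Phi(F,\dots,F,E)$ of weight $M_1\cdots M_{m-1}G$ is a positive multiple of $c_G\,\Phi(M_1,\dots,M_{m-1},G)$. Hence $c_G=0$.

Thus $E=\sum_{M\in\MM}c_M M$, and
\[ 0=m\,\Phi(F,\dots,F,E)=\sum_\nu\binom m\nu\Big(\sum_M\nu_Mc_M\Big)\,\Phi[\nu]. \]
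The terms have distinct weights, so each vanishes. Now (2) gives $E=0$. \qed

\medskip

Two choices of $\MM$ lead to the following results, which will be proved in section~\ref{sec.monomials}.

\begin{Proposition}\label{prop.pairs} \rm
If $n\ge 2m$, then every nonzero concomitant of degree $m$ is immersive in $2m$ variables.
\end{Proposition}

\begin{Proposition}\label{prop.chains} \rm
Let $k=\lceil m^{1/3}\rceil\ge3$ and $n\ge m+5k(k+1)$. Then every nonzero concomitant of degree $m$ is immersive in $s$ variables, for some $s<m+5k(k+1)$.
\end{Proposition}

\subsection{The second stage}

\begin{Proposition}\label{prop.global} \rm
If $\Phi$ is immersive in $s$ variables for some $s<n$, then it is immersive and adequate.
\end{Proposition}
\proof By adding one variable at a time, we may assume that $s=n-1$. Let $U'$ be the span of $x_1,\dots,x_{n-1}$, and fix a general $F\in S_d$. For a general linear map $\pi:U\to U'$, the form $\pi F$ is a regular point of the restriction of $\Phi$ to $\Sym^dU'$. The kernel of $\pi$ is spanned by a general linear form $h$, and a form is killed by $\pi$ exactly when it is divisible by $h$. Hence~(\ref{eq.subst}) gives, for all $G\in S_d$,
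\begin{equation}\label{eq.divide}
\pi\,\Phi(F,\dots,F,G)=0 \quad\Longrightarrow\quad h\mid G.
\end{equation}
In particular, an element in the kernel of the differential at $F$ is divisible by a general linear form. It is therefore zero, and $\Phi$ is immersive.

Now let $\Phi(F')=\Phi(F)$. By Lemma~\ref{lem.tangent}, there is a unique linear map $L:S_d\to S_d$ such that
\begin{equation}\label{eq.L}
\Phi(F,\dots,F,LG)=\Phi(F',\dots,F',G)\qquad\text{for all $G$.}
\end{equation}
If $h\mid G$, then $\pi$ kills the right-hand side, and so $h\mid LG$ by~(\ref{eq.divide}). Apply this to a product $G=h_1\cdots h_d$ of general linear forms. Each $h_i$ divides $LG$, hence $G$ is an eigenvector of $L$.

These products form an irreducible family, and so they all lie in one of the finitely many eigenspaces of $L$. They span $S_d$, because every monomial is a limit of such products. Hence $L$ is a scalar. Putting $G=F'$ in~(\ref{eq.L}), we get $LF'=F$. Thus $F'=\omega F$ for some scalar $\omega$, and $\omega^m=1$ since $\Phi(F)\ne0$. The map $\P S_d\dashrightarrow\P W$ is therefore generically injective, and hence birational onto its image. \qed

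\medskip

If $k\le2$, then $2m+1$ is the smaller of the two bounds in the main theorem. Hence Propositions~\ref{prop.pairs}, \ref{prop.chains} and~\ref{prop.global} together prove the theorem in all cases.

\section{Two families of monomials}\label{sec.monomials}

\subsection{}
The first family consists of monomials in disjoint pairs of variables. The next lemma allows us to deal with one pair at a time.

\begin{Lemma}\label{lem.span} \rm
Let $e\ge1$ and $f,g\ge0$ be integers such that $f+g\le d/2$ and $b=e+f+g\le d$. Then $S_d\otimes S_b$ is spanned by the tensors
\[ u^\alpha v^\beta\otimes u^fv^gH, \qquad u,v\in U,\quad H\in S_e. \]
\end{Lemma}
\proof Their span is a subrepresentation of a multiplicity-free representation. Hence it suffices to show that none of the projections $(\;,\;)_r$, $0\le r\le b$, kills it. Take $u=x$, $v=y$, and let $H$ be a monomial in $x,y$. We need an integer $j$ in the interval $[g,g+e]$ such that $\varphi(\beta,j)\ne0$.

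Let $j_0=\max(g,b-\beta)$, which lies in this interval since $f\le\beta$. We have $b-\beta\le j_0\le\alpha$, and thus
\[ r\le b\le\beta+j_0\le d\le d+b-r. \]
Hence $(\beta,j_0)\in\HH$. If $\varphi$ vanishes there, then by Lemma~\ref{lem.hexagon} both points $(\beta,j_0\pm1)$ lie in $\HH$ and neither is a zero. Since $e\ge1$, one of $j_0\pm1$ lies in the interval. \qed

\subsection{Proof of Proposition~\ref{prop.pairs}}
Name the $2m$ variables $u_1,v_1,\dots,u_m,v_m$, and let $\MM$ consist of the monomials $M_l=u_l^\alpha v_l^\beta$ for $1\le l\le m$. We verify the conditions of Lemma~\ref{lem.criterion}.

Write a monomial of order $d$ as $G=G_1\cdots G_m$, where $G_l$ is a monomial of order $e_l$ in $u_l,v_l$. After renumbering, we may assume that $e_1$ is the largest. Then $e_1\ge1$, and $e_l\le d/2$ for $l\ge2$. We claim that
\begin{equation}\label{eq.pairs}
\Phi(M_2,\dots,M_m,G)\ne0.
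\end{equation}
Suppose not. By~(\ref{eq.subst}), the expression remains zero when all the $u_l,v_l$ are replaced by arbitrary linear forms. As $u_1,v_1$ vary, the forms $G_1$ span the irreducible representation $S_{e_1}$. Hence
\[ \Phi(M_2,\dots,M_m,\,H\,G_2\cdots G_m)=0\qquad\text{for all $H\in S_{e_1}$.} \]
Now vary $u_2,v_2$ and $H$. By Lemma~\ref{lem.span},
\[ \Phi(A,M_3,\dots,M_m,\,H'\,G_3\cdots G_m)=0\qquad\text{for all $A\in S_d$, $H'\in S_{e_1+e_2}$.} \]
Continuing with the remaining pairs, we arrive at $\Phi=0$. This proves~(\ref{eq.pairs}).

A second factorization of $M_2\cdots M_mG$ would give $G=G'\prod M_l^{c_l}$, where $G'$ is a monomial and the $c_l$ are integers with sum zero, not all zero. Some $c_l$ is positive. Since the $M_l$ have no variables in common, $M_l$ then divides $G$, so that $G\in\MM$. This gives condition (1).

Taking $G=M_1$ in~(\ref{eq.pairs}), we get $\Phi[1,\dots,1]\ne0$. By Lemma~\ref{lem.centre}, all the even transvectants $(M_1,M_1)_r$ are nonzero, and so $M_1\otimes M_1$ generates $\Sym^2S_d$. Varying each pair of variables separately, we deduce that $\Phi[2,0,1,\dots,1]\ne0$. The same holds for all permutations of this vector. Together with $(1,\dots,1)$ they span $\mathbf Q^m$, which is condition (2). \qed

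\subsection{Proof of Proposition~\ref{prop.chains}}
In order to save variables, we now let the monomials overlap. Define
\[ N=2k^2,\qquad q=\lceil m/k\rceil+4k,\qquad s=q(k+1),\qquad \gamma=\lfloor d/N\rfloor. \]
Since $m\le k^3$, we have $q\le k^2+4k$. Using $k\ge3$, we get
\begin{equation}\label{eq.numerics}
qk\ge m+2N,\qquad ks\le N^2,\qquad k\gamma\le d/6,\qquad s<m+5k(k+1).
\end{equation}
Divide $s$ variables into $q$ blocks of size $k+1$. To a block $v_0,\dots,v_k$ attach the chain of monomials
\[ M_i=v_{i-1}^{\,d-i\gamma}\,v_i^{\,i\gamma},\qquad 1\le i\le k. \]
Call $v_{i-1}$ the \emph{head} of $M_i$, and $v_i$ its \emph{tail} (even if $\gamma=0$). Let $\MM$ be the set of all these $qk$ monomials. Their exponents at the heads form a triangular matrix with nonzero diagonal, hence their exponent vectors are independent.

\subsubsection*{The selection}
Let $G\notin\MM$ be a monomial of order $d$ in the $s$ variables. Let $Z$ consist of $N$ variables having the largest exponents in $G$. Then
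\begin{itemize}
\item each variable outside $Z$ has exponent at most $\gamma$ in $G$;
\item the exponents of the variables in $Z$ add up to at least $Nd/s\ge kd/N\ge k\gamma$.
\end{itemize}
Discard every element of $\MM$ whose head or tail is in $Z$. Furthermore, if the head of some $M\in\MM$ has exponent $>d/2$ in $G$, then discard the successor of $M$ in its chain, should there be one. There is at most one such $M$, and its head lies in $Z$. At most $2N+1$ monomials have been discarded, so by~(\ref{eq.numerics}) we can select $m-1$ distinct ones from those remaining. Call them $A_1,\dots,A_{m-1}$.

\subsubsection*{Uniqueness of the factorization}
A second factorization of $A_1\cdots A_{m-1}G$ gives
\[ G=G'\prod_{M\in\MM}M^{c_M}, \]
where $G'$ is a monomial, and the integers $c_M$ have sum zero and are not all zero. Moreover, $c_M<0$ only if $M$ was selected. Let $c$ be the sum of the positive $c_M$, and consider the heads of the corresponding monomials. Every head occurs with exponent at least $d-k\gamma$, and every tail with exponent at most $k\gamma$. Hence the exponents in $G$ of these heads add up to at least
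\[ c\,(d-k\gamma)-c\,k\gamma\ge 2cd/3. \]
This forces $c=1$. Thus $GM'=G'M$, where $M'$ was selected and the head of $M$ has exponent $>d/2$ in $G$. By the rules of selection, $M'$ has no variable in common with $M$. Hence $M$ divides $G$, contrary to $G\notin\MM$.

\subsubsection*{Nonvanishing}
Since $d$-th powers span $S_d$, the polynomial
\[ P(w_1,\dots,w_m)=\Phi(w_1^d,\dots,w_m^d),\qquad w_i\in U, \]
is nonzero. Assign $w_1,\dots,w_{m-1}$ to the selected monomials, and $w_m$ to $G$. For the moment, regard the $s$ variables as vector variables ranging over $U$. Up to a positive constant, the operator $D_{vw}^{\,j}$ replaces a factor $w^j$ inside $\Phi$ by $v^j$. We will convert $P$ into $\Phi(A_1,\dots,A_{m-1},G)$ by such transfers.

Treat the blocks one after another. Within a block, go through $v_0,\dots,v_k$ in this order, skipping the variables in $Z$. At $v_i$, do the following.
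\begin{enumerate}
\item[(a)] If $M_i$ was selected, transfer the remaining degree $i\gamma$ from its vector to $v_i$. The previous degree in $v_i$ is zero.
\item[(b)] Transfer from $w_m$ the exponent of $v_i$ in $G$, which is at most $\gamma$. The previous degree in $v_i$ is at most $i\gamma\le k\gamma$. The degree left in $w_m$ is at least $k\gamma$, since $Z$ has not been touched.
\item[(c)] If $M_{i+1}$ was selected, transfer the degree $d-(i+1)\gamma$ from its vector to $v_i$. The previous degree in $v_i$ is at most $(i+1)\gamma$, and this is the degree left in that vector.
\end{enumerate}
Finally, transfer what remains of $w_m$ to the variables in $Z$, each of which has previous degree zero.

Lemma~\ref{lem.polar} applies at every step. Hence $\Phi(A_1,\dots,A_{m-1},G)$ is nonzero for some choice of linear forms in place of the variables. By~(\ref{eq.subst}), it is nonzero as it stands. This completes the verification of condition (1).

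The same procedure, with $Z$ empty and step (b) omitted, shows that $\Phi$ is nonzero on any $m$ distinct elements of $\MM$. Since $|\MM|>m$, the corresponding vectors $\nu$ span $\mathbf Q^{\MM}$. Thus condition (2) also holds. \qed

\section{Sharper bounds}\label{sec.optimal}

We will use Funk's theorem: an even continuous function on the unit sphere in $\mathbf R^{s+1}$ is zero if its mean over every great $(s-1)$-sphere is zero. (See~\cite[Ch.~III, \S1]{Helgason}; the case $s=1$ is trivial.)

\subsection{Proof of Theorem~\ref{thm.quadric}}
Write $F_s=(x_1^2+\dots+x_s^2)^{d/2}$. The vector $\Phi(F_s)$ is nonzero and $O(s)$-invariant, so there is an $O(s)$-invariant linear functional $\theta$ on $W$ which takes the value $1$ on it. If $B$ is a form in $x_1,\dots,x_s$, then averaging over $O(s)$ shows that $\theta\,\Phi(F_s,\dots,F_s,B)$ is the mean of $B$ over the unit sphere.

Let $G$ be a form in $s+1$ variables such that $\Phi(F_{s+1},\dots,F_{s+1},G)=0$. Any linear isometry from $\mathbf R^s$ into $\mathbf R^{s+1}$ gives a substitution taking $F_{s+1}$ to $F_s$. By~(\ref{eq.subst}), the mean of $G$ over every great $(s-1)$-sphere is zero, and so $G=0$. Thus $\Phi$ is immersive in $s+1$ variables, and Proposition~\ref{prop.global} applies. \qed

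\subsection{}\label{sec.ternary.regular}
We turn to Theorem~\ref{thm.quadratic}. Henceforth $a=b=d$, the integer $r\ge2$ is even, and $p=d-r$. On binary forms, $(A,B)_r$ has order $2p$.

Let $Q$ be a nonsingular ternary quadratic form, and $\ell$ any nonzero ternary linear form. Put $F_0=Q^\alpha$ if $d$ is even, and $F_0=\ell\,Q^\alpha$ if $d$ is odd. We claim that $F_0$ is regular for $\tau_r$ when $n=3$.

We may assume that $Q=x_1^2+x_2^2+x_3^2$. On a real plane through the origin, choose complex conjugate coordinates $x,y$ such that $Q=xy$. The mean over the unit circle of a binary form of even order is then its middle coefficient. The middle coefficient of $(F_0,G)_r$ is $\varphi(\alpha,\beta)$ times that of $G$ if $d$ is even, and $\varphi(\alpha,\beta)$ times that of $\ell\,G$ if $d$ is odd. By Lemma~\ref{lem.centre} and Funk's theorem, $(F_0,G)_r=0$ implies $G=0$. This proves the claim. By Proposition~\ref{prop.global}, $\tau_r$ is adequate for all $n\ge4$.

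For $n\le3$ we use the following test. Given a subspace $T\subseteq W$, let
\[ K(T)=\{F'\in S_d:\ (F',G)_r\in T\ \text{ for all $G\in S_d$}\}. \]
\emph{Suppose that $T$ is a limit of spaces $T_F$ with $F$ regular, and that $\dim K(T)\le1$. Then $\tau_r$ is adequate.} Indeed, by semicontinuity $K(T_F)$ is spanned by $F$ when $F$ is general. By Lemma~\ref{lem.tangent}, it contains every $F'$ such that $\tau_r(F')=\tau_r(F)$.

\subsection{Ternary forms}
Let $n=3$ and $p\ge1$. We will show that $K=K(T_{F_0})$ is spanned by $F_0$. First note that if a nonzero binary form $A$ has degree $i$ in $t$, then
\begin{equation}\label{eq.degree}
\max_B\ \deg_t\,(A,B)_r=\min(i+p,\,2p).
\end{equation}
The inequality $\le$ is clear. Equality holds for $B=t^j$ with $j=\min(d,2d-r-i)$, because $(i,j)$ is then on the boundary of $\HH$.

Let $F'\in K$. If $d$ is odd, then $F_0$ vanishes on the line $\ell=0$, and by~(\ref{eq.degree}) so does $F'$. Write $F'=\ell\,E$ in this case, and $F'=E$ if $d$ is even. We must show that $E$ is a multiple of $Q^\alpha$.

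\smallskip

\emph{The case $p\ge2$.} On a tangent line to the conic, choose coordinates such that $Q=x^2$. There $F_0$ has degree at most $d-2\alpha$ in $t$. Since $d-2\alpha<p$, formula~(\ref{eq.degree}) shows that the same is true of $F'$. Hence, on all but at most two tangent lines, $E$ restricts to a multiple of $x^{2\alpha}$. The function $E/Q^\alpha$ is constant on each of these lines. Any two of them meet outside the conic, and their union is dense. Thus $E/Q^\alpha$ is constant.

\smallskip

\emph{The case $p=1$.} Here $d$ is odd. Take $Q=y^2-xz$ and $\ell=x$. Then $K$ is stable under the Borel subgroup of $SO(Q)$ which preserves the span of $x$. Under $SO(Q)$, the space $S_{d-1}$ is multiplicity-free, with highest weight vectors $x^lQ^{\alpha-l/2}$ for $l=0,2,\dots,d-1$. The summand with $l=0$ is the span of $Q^\alpha$. Hence, if $\dim K>1$, then $K$ contains
\[ F'=x^{l+1}Q^{\alpha-l/2}\qquad\text{for some even $l$ with $2\le l\le d-1$.} \]
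Let $G=x^{d-l}y^{l-1}z$, and give $x,y,z$ the weights $1,0,-1$. Then $(F',G)_r$ is an element of $T_{F_0}$ of weight $d$. The only monomial in $S_d$ of weight $d-1$ is $x^{d-1}y$, so
\[ (F',G)_r=c\,(F_0,\,x^{d-1}y)_r \]
for some constant $c$. Setting $z=0$ gives $c\,\varphi(d-1,1)=0$. By~(\ref{eq.phi}), we have $\varphi(d-1,1)=(1-r)\,(r!)^2$. Hence $c=0$, and $(F',G)_r=0$.

Now set $z=y$ instead. Then $F'$ has degree $r-l$ in $t$, and $G=t^l$. Since $(r-l,l)$ is on the boundary of $\HH$, their transvectant is nonzero. This is a contradiction.

\subsection{Binary forms}\label{sec.binary}
Let $n=2$ and $d\ge2r$, so that $p\ge r$. Consider $F_\epsilon=1+t^d+\epsilon\,t^p$. We have
\[ B_j:=(1+t^d,\,t^j)_r=\varphi(0,j)\,t^{j-r}+\varphi(d,j)\,t^{j+p}. \]
The first coefficient is nonzero exactly when $j\ge r$, and the second exactly when $j\le p$. Thus $B_0,\dots,B_{d-1}$ are nonzero, and their exponents lie in distinct residue classes modulo $d$. Moreover $B_0=B_d$, so that
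\[ \epsilon^{-1}(F_\epsilon,\,1-t^d)_r=\varphi(0,p)\,t^{p-r}-\varphi(d,p)\,t^{2p}=:B'. \]
This lies in the same residue class as $B_p$, and is not proportional to it. Hence $F_\epsilon$ is regular for small $\epsilon\ne0$, and $T_{F_\epsilon}$ tends to the span $T$ of $B_0,\dots,B_{d-1},B'$.

Now assume that $d>2r$. Both $T$ and $K(T)$ are graded by exponents modulo $d$. For $0\le e<d-2r$, the part of $T$ in the class $e$ is spanned by $B_{e+r}$, which has two nonzero terms. Hence
\begin{equation}\label{eq.missing}
t^e\notin T\quad\text{and}\quad t^{d+e}\notin T\qquad\text{for $0\le e<d-2r$.}
\end{equation}
If $c+c't^d\in K(T)$, then its transvectant with $t^r$ is a multiple of $B_r$, and so $c=c'$. It remains to show that $t^i\notin K(T)$ for $0<i<d$.

If $i\le r$, then $(t^i,t^{r-i})_r$ is a nonzero constant, which is not in $T$. Suppose that $i>r$ and $t^i\in K(T)$, and let $j=d+r-i$. By~(\ref{eq.missing}) we have $\varphi(i,j)=0$. If $d\ge2r+2$, then likewise $\varphi(i,j+1)=0$, contradicting Lemma~\ref{lem.hexagon}.

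If $d=2r+1$, put $i'=d-i$ and $j'=d-j$. Then $i'+j'=r+1$ and $\varphi(i',j')=0$. On the other hand,~(\ref{eq.phi}) gives
\[ \varphi(e,r-e)=(-1)^e\,\frac{r!\,(d-e)!\,(d-r+e)!}{(p!)^2},\qquad 0\le e\le r. \]
Substituting in~(\ref{eq.rec}), we find that $\varphi(i',j')$ is a nonzero multiple of
\[ j'(d+1-j')-i'(d+1-i')=p\,(j'-i'). \]
This is nonzero because $i'+j'$ is odd, a contradiction. Thus $\dim K(T)\le1$, and $\tau_r$ is adequate.

\subsection{The remaining cases}
If $n=2$ and $d<2r$, then $\dim W<\dim S_d$, and $\tau_r$ is not adequate. If $n=3$ and $d=r=2$, then $\tau_2$ sends a conic to its dual, and is adequate.

In the cases still left, $\dim W=\dim S_d$. It is enough to find a subspace $\Lambda\subseteq S_d$ which contains a regular form, and on which the general fibre of $\tau_r$ has more than two points. Such a fibre consists of regular forms, two of which are not proportional. The inverse function theorem then shows that $\tau_r$ is not adequate.

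For $n=2$ and $d=2r$, let $\Lambda$ be spanned by $1+t^d$ and $t^r$. It contains the regular forms $F_\epsilon$ of section~\ref{sec.binary}, and
\[ \tau_r\big(f(1+t^d)+g\,t^r\big)=2\varphi(0,r)\,fg\,(1+t^d)+\big(2\varphi(0,d)\,f^2+\varphi(r,r)\,g^2\big)\,t^r. \]
These three values of $\varphi$ are nonzero, so the general fibre has four points.

For $n=3$ and $d=r=2\alpha\ge4$, let $\Lambda$ consist of the forms
\[ g\,(x^d+y^d)+\sum_{i=0}^{\alpha}f_i\,z^{2i}(xy)^{\alpha-i}. \]
It contains $(z^2+xy)^\alpha$, which is regular by section~\ref{sec.ternary.regular}. The weights of $W\simeq S_d^*\otimes\det^d$ are the monomials of order $2d$ with no exponent exceeding $d$, each occurring once. Hence the restriction of $\tau_d$ to $\Lambda$ has coordinates
\[ w_0=c_{0,0}f_0^2+c\,g^2,\qquad w_j=\sum_{i=0}^jc_{i,j-i}\,f_if_{j-i}\quad(1\le j\le\alpha),\qquad w_*=gf_\alpha, \]
where $c\ne0$ and $c_{i,j}=c_{j,i}$. The substitution $z=x+y$ shows that $c_{0,j}\ne0$, since the middle coefficient of $(x+y)^{2j}(xy)^{\alpha-j}$ is nonzero. Also $c_{i,\alpha-i}\ne0$, because on a general line the two monomials concerned vanish at the point $z=0$ to orders adding up to exactly $d$.

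Fix general values of the $w$'s, and put $\mu=f_0^{-2}$. Solving successively for $f_1,\dots,f_\alpha$ gives $f_j=R_j(\mu)/f_0$, where the polynomials $R_j$ are defined by
\[ 2c_{0,j}\,R_j=w_j-\mu\sum_{0<i<j}c_{i,j-i}\,R_iR_{j-i}. \]
Since $\alpha\ge2$, the coefficient of $\mu$ in $R_\alpha$ is a nonzero quadratic form in $w_1,\dots,w_{\alpha-1}$. The remaining two equations reduce to
\[ (w_0\,\mu-c_{0,0})\,R_\alpha(\mu)^2=c\,w_*^2. \]
For general $w_*$ this has at least three distinct nonzero roots, each of which gives a pair of points in the fibre. This completes the proof of Theorem~\ref{thm.quadratic}. \qed

\subsection{}
We do not know whether the main theorem holds for all $n\ge m+2$. It does for $m=2$, and it does for every concomitant which is nonzero at a power of a quadric. Indeed, the constituents of $S_d^{\otimes m}$ have at most $m$ rows, so a nonzero vector in $W$ survives some substitution of rank at most $m$. Hence Theorem~\ref{thm.quadric} applies to such a concomitant with $s\le m$. The ternary exceptions in Theorem~\ref{thm.quadratic} show that neither $m+2$ here nor $s+2$ in Theorem~\ref{thm.quadric} could be lowered by one in general.

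\end{document}
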